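\documentclass[a4paper,11pt]{article}
\usepackage[top=3cm, bottom=3cm, left=3.5cm, right=3.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\tikzset{
  vtx/.style={circle,fill=white,draw=black,minimum size=6pt,inner sep=0pt}
}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\I}{\mathcal{I}}
\newcommand{\IC}[1]{\mathcal{I}^{\langle #1\rangle}}
\newcommand{\KC}[1]{\mathcal{K}^{\langle #1\rangle}}

\begin{document}

\title{A short proof of the species identity\\ for interval orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\thispagestyle{empty}

\begin{abstract}
  We give a short proof of Claesson's identity
  \[
    \I \;=\; \sum_{m\geq 0}\,(-1)^m
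    \prod_{i=1}^{m}\bigl((E^{-1})^i-1\bigr),
  \]
  which expresses the species $\I$ of interval orders in terms of the
  species $E$ of sets. We color some of the maximal elements of an
  interval order and ask whether a colored element lies above all the
  uncolored ones. Two descriptions of the structures that have such an
  element give a recurrence in the number of colors, and iterating it
  gives the identity. The proof works directly with posets. It uses no
  matrix encoding, no sieve and no involution.
\end{abstract}

\section{Introduction}

A finite poset is an \emph{interval order} if it is $(2{+}2)$-free, that
is, if it has no four elements among which the only relations are $a<b$
and $u<v$. The name comes from Fishburn's
representation~\cite{Fishburn1970} of these posets by intervals on the
real line. Unlabeled and labeled interval orders are counted by the
ordinary and exponential generating series
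\begin{equation}\label{eq:series}
  \sum_{m\geq 0}\,\prod_{i=1}^{m}\bigl(1-(1-x)^i\bigr)
  \qquad\text{and}\qquad
  \sum_{m\geq 0}\,\prod_{i=1}^{m}\bigl(1-e^{-ix}\bigr).
\end{equation}
Both series occur in the work of Zagier~\cite{Zagier2001}. For their
connection with interval orders, see Bousquet-M\'elou, Claesson, Dukes and
Kitaev~\cite{BCDK2010} in the unlabeled case, and Claesson, Dukes and
Kubitzke~\cite{CDK2011} in the labeled case.

Write $\I$ for the species whose structures on a finite set $U$ are the
interval orders on $U$, and $E$ for the species of sets. Claesson and
Hannah~\cite{CH2014} replaced $e^{-x}$ by $E^{-1}$ in the second series
and obtained the virtual species of signed ballot matrices.
Claesson~\cite{Claesson2026} recently proved that this virtual species is
$\I$ itself.

\begin{theorem}[Claesson~\cite{Claesson2026}]\label{thm:main}
  As virtual species,
  \[
    \I \;=\; \sum_{m\geq 0}\,(-1)^m
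    \prod_{i=1}^{m}\bigl((E^{-1})^i-1\bigr).
  \]
\end{theorem}

Claesson gives two proofs, and both rest on the bijection between interval
orders and composition matrices~\cite{CDK2011,DJK2011}. One continues with
inclusion-exclusion over sets of columns and a summation over integer
compositions. The other builds a sign-reversing involution on ballot
matrices, and then a further bijection between its fixed points and
composition matrices.

We shall instead prove the recurrence
\begin{equation}\label{eq:rec}
  \IC{c-1}\;=\;1+\bigl(1-E^{-c}\bigr)\,\IC{c}\qquad(c\geq 1),
\end{equation}
where $\IC{c}$ is the species of interval orders in which some of the
maximal elements are colored, with $c$ colors available. Since
$\IC{0}=\I$, the theorem follows by iteration. The recurrence comes from
two operations: deleting certain maximal elements, and erasing a color.

The closest earlier argument is Jel\'{\i}nek's enumeration of unlabeled
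interval orders~\cite[Section~2]{Jelinek2012}. He encodes the primitive
ones, in which no two elements have the same strict down-set and the same
strict up-set, by triangular $0$--$1$ matrices. He then grows these
matrices by splitting the last column and adding a row, a construction
that he credits to Haxell, McDonald and Thomason~\cite{HMT1987} and
relates to work of Khamis~\cite{Khamis2004}. If $G(v,w)$ counts nonempty
primitive interval orders by maximal and nonmaximal elements, his
functional equation specializes to
\[
  G(v,w)=\frac{v}{1+v}\,\bigl(1+G(v+w+vw,\,w)\bigr).
\]
On formally putting $v=E^c-1$ and $w=E-1$, this takes the shape
of~\eqref{eq:rec}. Thus, the idea of building an interval order one level
at a time, and of iterating the resulting equation, is due to these
authors. Our contribution is the partial coloring and the factorization in
Lemma~\ref{lem:delete}. They yield~\eqref{eq:rec} directly for species,
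without passing through matrices or primitive orders.

Section~\ref{sec:species} fixes notation. Section~\ref{sec:colors}
describes the two operations, and Section~\ref{sec:proof} combines them to
prove Theorem~\ref{thm:main}. The proof assumes only the basic algebra of
virtual species. In Section~\ref{sec:series} we read off the associated
series.

\section{Virtual species}\label{sec:species}

The following facts are standard; see Bergeron, Labelle and
Leroux~\cite{BLL1998}. An equality $F=G$ of species means that there are
bijections $F[U]\to G[U]$, one for each finite set $U$, that commute with
relabeling. Such bijections are called \emph{natural}. An
$(F\cdot G)$-structure on $U$ consists of an $F$-structure on a subset of
$U$ and a $G$-structure on its complement. In particular, an
$E^c$-structure is a set in which each element has a color from
$[c]=\{1,\dots,c\}$.

Formal differences of species form the commutative ring of \emph{virtual
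species}. A virtual species is determined by its parts of degree
$n=0,1,2,\dots$, which are its restrictions to $n$-element sets. Degrees
add under multiplication, and infinite sums are taken degree by degree.
The part of $E$ of degree $0$ is $1$, so $E$ has the inverse
$E^{-1}=\sum_{k\geq0}(1-E)^k$. We abbreviate $(E^{-1})^i$ to $E^{-i}$.
Note that $1-E^{-i}$ vanishes in degree $0$.

\section{Interval orders and partial colorings}\label{sec:colors}

We need one property of interval orders. It is a weak form of the
well-known fact that their strict down-sets are
nested~\cite{Fishburn1970}.

\begin{lemma}\label{lem:top}
  Every nonempty interval order has a maximal element that lies above all
  the nonmaximal elements.
\end{lemma}

\begin{proof}
  Choose $t$ with as many elements below it as possible. Then $t$ is
  maximal. Suppose that $a<b$ but $a\not<t$. There are at least as many
  elements below $t$ as below $b$, so some $u$ satisfies $u<t$ and
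  $u\not<b$. Since $t$ is maximal, $a\neq t$, and since $a\not<t$, we have
  $u\neq b$. Thus, $a\not\leq t$ and $u\not\leq b$. By transitivity, no
  element of $\{a,b\}$ is equal or comparable to an element of $\{u,t\}$.
  The four elements form a $2{+}2$, a contradiction.
\end{proof}

\begin{definition}
  For $c\geq 0$, an $\IC{c}$-structure on $U$ is an interval order on $U$
  in which some of the maximal elements, possibly none or all, are each
  given a color from $[c]$. All other elements of $U$ are \emph{blank}. A
  \emph{cap} is a colored element that lies above every blank element. We
  write $\KC{c}$ for the subspecies of structures with no cap.
\end{definition}

\begin{lemma}\label{lem:delete}
  For $c\geq 0$ we have $\IC{c}=E^c\cdot\KC{c}$.
\end{lemma}

\begin{proof}
  Split an $\IC{c}$-structure into its set of caps, with their colors, and
  the structure induced on the other elements. The first part is an
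  $E^c$-structure. The second retains all the blank elements, so it has no
  cap. Since colored elements are maximal, a cap lies above the blank
  elements and is comparable to nothing else. Hence, the two parts
  determine the original structure.

  Conversely, take a $\KC{c}$-structure $Q$ and a colored set $T$ disjoint
  from it, and add the relations $b<t$ for all blank $b$ in $Q$ and all
  $t\in T$. The lower element in any relation, old or new, is blank. So if
  $x<y<z$, then $x$ and $y$ are blank elements of $Q$, and $x<z$ holds
  whether $z$ is in $Q$ or in $T$. We thus have a poset whose colored
  elements are maximal. In a $2{+}2$, both lower elements would be blank,
  and neither upper element could be in $T$, as it would lie above both of
  them. All four elements would then lie in $Q$, which is impossible. The
  result is an $\IC{c}$-structure whose set of caps is $T$.

  The splitting is therefore a bijection. It is defined by the order and
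  the colors alone, so it is natural.
\end{proof}

\begin{example}
  Let $c=2$, with the two colors drawn black and gray. In the structure on
  the left, $1$, $2$ and $3$ are blank, and the caps are $5$ and $6$.
  \[
    \begin{tikzpicture}[baseline=(current bounding box.center),
        x=8mm,y=8mm,semithick,every node/.style={font=\small}]
      \node[vtx,label=below:$1$]               (p1) at (.6,0)  {};
      \node[vtx,label=left:$2$]                (p2) at (1.2,1) {};
      \node[vtx,label=right:$3$]               (p3) at (2.4,1) {};
      \node[vtx,fill=black,label=left:$4$]     (p4) at (0,1)   {};
      \node[vtx,fill=black,label=above:$5$]    (p5) at (1.2,2) {};
      \node[vtx,fill=black!35,label=above:$6$] (p6) at (2.4,2) {};
      \draw (p1)--(p2) (p1)--(p4)
            (p2)--(p5) (p2)--(p6) (p3)--(p5) (p3)--(p6);
    \end{tikzpicture}
    \quad\longleftrightarrow\quad
    \left(\;
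    \begin{tikzpicture}[baseline=(current bounding box.center),
        x=8mm,y=8mm,semithick,every node/.style={font=\small}]
      \node[vtx,fill=black,label=above:$5$]    at (0,0) {};
      \node[vtx,fill=black!35,label=above:$6$] at (1,0) {};
    \end{tikzpicture}
    \;,\quad
    \begin{tikzpicture}[baseline=(current bounding box.center),
        x=8mm,y=8mm,semithick,every node/.style={font=\small}]
      \node[vtx,label=below:$1$]            (q1) at (.6,0)  {};
      \node[vtx,label=above:$2$]            (q2) at (1.2,1) {};
      \node[vtx,label=above:$3$]            (q3) at (2.4,1) {};
      \node[vtx,fill=black,label=above:$4$] (q4) at (0,1)   {};
      \draw (q1)--(q2) (q1)--(q4);
    \end{tikzpicture}
    \;\right)
  \]
  Deleting the caps makes $2$ and $3$ maximal. This is why the definition
  allows a maximal element to be blank.
\end{example}

\begin{lemma}\label{lem:erase}
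  For $c\geq 1$ we have $\IC{c}-\KC{c}=\IC{c-1}-1$.
\end{lemma}

\begin{proof}
  An $\IC{c}$-structure has a cap if and only if it is nonempty and all
  its maximal elements are colored. Indeed, if there is a cap, then no
  blank element is maximal, and Lemma~\ref{lem:top} gives the converse.
  In such a structure, make the elements of color $c$ blank. This is a
  natural bijection onto the nonempty $\IC{c-1}$-structures. Its inverse
  gives color $c$ to every blank maximal element.
\end{proof}

\section{A recursive proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Lemma~\ref{lem:delete} gives $\KC{c}=E^{-c}\,\IC{c}$, so
  Lemma~\ref{lem:erase} reads
  \[
    \IC{c-1}=1+\bigl(1-E^{-c}\bigr)\,\IC{c}.
  \]
  This is~\eqref{eq:rec}. Starting from $\I=\IC{0}$ and applying it for
  $c=1,\dots,n+1$, we get
  \[
    \I\;=\;\sum_{m=0}^{n}\,\prod_{i=1}^{m}\bigl(1-E^{-i}\bigr)
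    \;+\;\IC{n+1}\prod_{i=1}^{n+1}\bigl(1-E^{-i}\bigr).
  \]
  A product with more than $n$ factors of the form $1-E^{-i}$ vanishes in
  all degrees up to $n$. Hence, $\I$ agrees in degree $n$ with
  \[
    \sum_{m\geq 0}\,\prod_{i=1}^{m}\bigl(1-E^{-i}\bigr)
    \;=\;\sum_{m\geq 0}\,(-1)^m\prod_{i=1}^{m}\bigl((E^{-1})^i-1\bigr).
  \]
  As $n$ is arbitrary, the theorem follows.
\end{proof}

Starting the same iteration from $\IC{c}$ gives a more general identity.

\begin{corollary}\label{cor:shift}
  For every $c\geq 0$,
  \[
    \IC{c}\;=\;\sum_{m\geq 0}\,\prod_{i=c+1}^{c+m}\bigl(1-E^{-i}\bigr).
  \]
  In particular, the virtual species on the right is a species.
\end{corollary}

\section{Generating series}\label{sec:series}

The generating series, type generating series and cycle index series of
$E$ are $e^x$, $1/(1-x)$ and $e^q$, where $q=\sum_{k\geq1}x_k/k$. Passing
to any of these series respects sums, products and degrees, so
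Corollary~\ref{cor:shift} has the following consequence.

\begin{corollary}
  For every $c\geq 0$,
  \begin{align*}
    \IC{c}(x)
    &=\sum_{m\geq 0}\,\prod_{i=c+1}^{c+m}\bigl(1-e^{-ix}\bigr),\\
    \widetilde{\IC{c}}(x)
    &=\sum_{m\geq 0}\,\prod_{i=c+1}^{c+m}\bigl(1-(1-x)^i\bigr),\\
    Z_{\IC{c}}
    &=\sum_{m\geq 0}\,\prod_{i=c+1}^{c+m}\bigl(1-e^{-iq}\bigr).
  \end{align*}
\end{corollary}

For $c=0$ these are the two series in~\eqref{eq:series} and the cycle
index series found by Claesson~\cite{Claesson2026}.

To illustrate the recurrence, count each labeled interval order with $k$
maximal elements $2^k$ times. This gives $1$, $2$, $8$ and $62$ structures
of the species $\IC{1}$ on $0$, $1$, $2$ and $3$ points. Since
$\I(x)=1+(1-e^{-x})\,\IC{1}(x)$, we recover the known number of interval
orders on $[4]$:
\[
  \binom41\cdot 62-\binom42\cdot 8+\binom43\cdot 2-\binom44\cdot 1=207.
\]

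{\small
\begin{thebibliography}{99}

\bibitem{BLL1998}
F.~Bergeron, G.~Labelle and P.~Leroux,
\emph{Combinatorial Species and Tree-like Structures},
Cambridge University Press, 1998.

\bibitem{BCDK2010}
M.~Bousquet-M\'elou, A.~Claesson, M.~Dukes and S.~Kitaev,
$(2+2)$-free posets, ascent sequences and pattern avoiding permutations,
\emph{J. Combin. Theory Ser.~A} \textbf{117} (2010), 884--909.

\bibitem{Claesson2026}
A.~Claesson,
The species of interval orders,
arXiv:2608.22125, 2026.

\bibitem{CDK2011}
A.~Claesson, M.~Dukes and M.~Kubitzke,
Partition and composition matrices,
\emph{J. Combin. Theory Ser.~A} \textbf{118} (2011), 1624--1637.

\bibitem{CH2014}
A.~Claesson and S.~A.~Hannah,
Decomposing labeled interval orders as pairs of permutations,
\emph{Electron. J. Combin.} \textbf{21} (2014); arXiv:1405.2441.

\bibitem{DJK2011}
M.~Dukes, V.~Jel\'{\i}nek and M.~Kubitzke,
Composition matrices, $(2+2)$-free posets and their specializations,
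\emph{Electron. J. Combin.} \textbf{18} (2011), P44.

\bibitem{Fishburn1970}
P.~C.~Fishburn,
Intransitive indifference with unequal indifference intervals,
\emph{J. Math. Psych.} \textbf{7} (1970), 144--149.

\bibitem{HMT1987}
P.~E.~Haxell, J.~J.~McDonald and S.~K.~Thomason,
Counting interval orders,
\emph{Order} \textbf{4} (1987), 269--272.

\bibitem{Jelinek2012}
V.~Jel\'{\i}nek,
Counting general and self-dual interval orders,
\emph{J. Combin. Theory Ser.~A} \textbf{119} (2012), 599--614.
Section numbers refer to the preprint \emph{Counting self-dual interval
orders}, arXiv:1106.2261.

\bibitem{Khamis2004}
S.~M.~Khamis,
Height counting of unlabeled interval and $N$-free posets,
\emph{Discrete Math.} \textbf{275} (2004), 165--175.

\bibitem{Zagier2001}
D.~Zagier,
Vassiliev invariants and a strange identity related to the Dedekind
eta-function,
\emph{Topology} \textbf{40} (2001), 945--960.

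\end{thebibliography}
}

\end{document}
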